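\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\let\defn\textbf
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Si}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\BO}{\mathcal{BO}}
\newcommand{\fp}{\times_{G_0}}
\newcommand{\fo}{\otimes_{G_0}}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bSigma}{\boldsymbol\Sigma}

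\begin{document}

\title{Topological realization of Borel actions of non-open groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Becker--Kechris topological realization theorem for all quasi-Polish groupoids, removing the hypothesis of openness from theorems of Lupini and Chen.
Every Borel action becomes continuous in some quasi-Polish topology, which can be taken Polish if the space of objects is Polish, and a Borel set can be made open exactly when it is orbitwise open.
Chen's realization theorems for relations and for bundles of structures also hold without openness.
The Sami--Hjorth bound on Borel rank does not: making an invariant $F_\sigma$ set open can require open sets of arbitrarily high rank.

The proof embeds the action groupoid as a full subgroupoid of an open one.
The method also shows that a standard Borel groupoid has a Polish groupoid topology iff it has a Borel fiberwise quasi-Polish topology, not assumed overt, iff it is the restriction of a Polish group action to a Borel set.
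\end{abstract}

\tableofcontents

\section{Introduction}

Becker and Kechris \cite[5.2.1]{BK} showed that every Borel action of a Polish group is continuous for a suitable Polish topology.
Lupini \cite{L} extended this to open Polish groupoids.
Chen \cite{C2} extended it further to open groupoids in de~Brecht's \cite{dB} class of quasi-Polish spaces, and determined which sets and relations can be made open.

Let $G$ be a quasi-Polish groupoid with space of objects $G_0$, and let $p:X\to G_0$ be a standard Borel $G$-space with action $\alpha:G\fp X\to X$.
By a \defn{realization} of $X$ we mean a quasi-Polish topology generating its Borel structure and making $p$ and $\alpha$ continuous.
A set $A\subseteq X$ is \defn{orbitwise open} if for each $x\in X$, the set $\{g\mid gx\in A\}$ is open in the space of morphisms with source $p(x)$.

\begin{theorem}[Chen {\cite[\S4.3]{C2}}]\label{thm:chen}
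Suppose that $G$ is \defn{open}, i.e., its source map is open.
Then any countably many Borel orbitwise open sets in a standard Borel $G$-space are open in some realization.
\end{theorem}

Openness is what makes Vaught transforms of Borel sets Borel, and the proofs in \cite{BK,L,C2} build the topology out of these transforms.
It is easily lost on passing to a closed subgroupoid or restricting to a non-invariant set of objects.
For example, the automorphism groups of all graphs on $\N$ form a Polish groupoid in which the non-identity morphisms are an open set.
The corresponding Vaught transform is the set of non-rigid graphs, which is not Borel.

Our main result, proved as Theorem~\ref{thm:realiz}, is that the hypothesis can nevertheless be dropped.

\begin{theorem}[topological realization without openness]\label{thm:intro-main}
Let $G$ be any quasi-Polish groupoid and $X$ a standard Borel $G$-space.
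Then $X$ has a realization.
For a Borel set $A\subseteq X$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $A$ is open in some realization.
\item $\alpha^{-1}(A)$ is a countable union of sets $U\fp B$ with $U\subseteq G$ open and $B\subseteq X$ Borel.
\item $A$ is orbitwise open.
\end{enumerate}
A single realization works for any countably many such sets.
If $G_0$ is Polish, the realization can be taken Polish.
\end{theorem}

\subsection{Topological realization of relations and bundles}

The structural theorems of \cite[\S\S4.3, 4.5]{C2} extend as well; see Theorems~\ref{thm:rel} and~\ref{thm:bundle}.

\begin{theorem}
Let $G$ be any quasi-Polish groupoid.
\begin{enumerate}[label=(\alph*)]
\item A Borel relation $R\subseteq X_1\fp\dotsb\fp X_n$ between standard Borel $G$-spaces is open for some realizations iff its preimage under the diagonal action is a countable union of sets $U\fp A_1\fp\dotsb\fp A_n$, with $U$ open and each $A_k$ Borel.
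\item Every standard Borel $G$-bundle of quasi-Polish spaces has a realization inducing the given topology on each fiber.
Countably many invariant Borel fiberwise open relations can be made open at the same time.
\end{enumerate}
\end{theorem}

\subsection{Representation by Polish group actions}

Chen proved that open Polish groupoids are Borel equivalent to Polish group actions \cite{C1}.
In \cite{C3} he proved the same for Borel groupoids that only have a uniformly Borel quasi-Polish topology on each source fiber (Definition~\ref{def:fibgpd}), provided they are \emph{overt}, meaning that basic open sets have Borel images under the source map.
He also observed that the conclusion fails without overtness, since a closed equivalence relation can have a non-standard quotient.
We show that the only further examples are restrictions of group actions; see Section~\ref{sec:rep}.

\begin{theorem}\label{thm:rep}
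For a standard Borel groupoid $G$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $G$ has a Polish groupoid topology generating its Borel structure.
\item $G$ has a quasi-Polish groupoid topology generating its Borel structure.
\item $G$ can be made into a Borel fiberwise quasi-Polish groupoid.
\item $G$ is Borel isomorphic to the full subgroupoid, on a Borel set of objects, of the action groupoid of a continuous action of a Polish group on a Polish space.
\end{enumerate}
\end{theorem}

In particular, the orbit equivalence relation of every quasi-Polish groupoid is Borel reducible to that of a Polish group action.
So is every classwise Polish Borel equivalence relation in the sense of \cite{C3}, with the overtness axiom omitted.

\subsection{The Borel hierarchy}

For a continuous action of an open quasi-Polish groupoid, an invariant $\bSigma^0_\xi$ set is open in a realization consisting of $\bSigma^0_\xi$ sets \cite[\S4.3]{C2}.
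For groups this goes back to Sami and Hjorth; see \cite{Hj}.
Here openness is needed, and no weaker bound survives its removal (Section~\ref{sec:rank}).

\begin{theorem}\label{thm:rank}
For each $1\le\xi<\omega_1$, there are a Polish groupoid $G$ and an invariant $F_\sigma$ set $A\subseteq G_0$ such that no realization of the trivial action on $G_0$ both contains $A$ and is contained in $\bSigma^0_\xi(G_0)$.
Algebraically, $G$ is an equivalence relation with classes of size at most $2$.
\end{theorem}

\subsection{Proof strategy: enlarging the groupoid}

We deduce Theorem~\ref{thm:intro-main} from Theorem~\ref{thm:chen}.
First we construct a faithful Borel functor from $G$ to a fixed open groupoid $\HH$, by recording how a morphism translates the members of a countable lattice of Borel subsets of $G$.
The objects of $\HH$ are a two-sided version of the abstract bases of domain theory \cite[\S2.2]{AJ}.
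Next we induce the action from $G$ to $\HH$, in the manner of the Mackey--Hjorth extension theorem \cite[2.3.5]{BK}.
This involves a quotient, whose points are separated by Vaught transforms.
These need not be Borel, but they are regular enough for the Harrington--Kechris--Louveau dichotomy \cite{HKL} to supply Borel invariants.
Finally, Saint~Raymond's theorem shows that $X$ is $\bPi^0_2$ in a realization of the induced space.

The argument relies on countability throughout, and we make no claim about the localic results of \cite[\S5]{C2}.

\subsection{Organization of paper}

Section~\ref{sec:prelim} collects background and some separation lemmas.
Section~\ref{sec:main} proves the realization theorems and Theorem~\ref{thm:rank}.
Section~\ref{sec:fib} treats fiberwise groupoids and proves Theorem~\ref{thm:rep}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasi-Polish spaces and Borel sets}

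We write $\cO(X)$ and $\cB(X)$ for the open and the Borel subsets of $X$, and $\cM(X)$ or $\cM$ for the $\sigma$-algebra generated by the analytic sets.
For families $\mathcal S,\cT$ of sets, $\mathcal S\otimes\cT$ consists of the countable unions of rectangles with sides in $\mathcal S,\cT$; likewise $\fo$ for fiber products.
The quantifiers $\exists^*,\forall^*$ mean ``for nonmeagerly many'' and ``for comeagerly many''.

A set is $\bPi^0_2$ if its complement is a countable union of differences of open sets.
A \defn{quasi-Polish space} is a homeomorphic copy of a $\bPi^0_2$ subset of $\Si^\N$, where $\Si$ is the Sierpi\'nski space.
We use the following facts; see \cite{dB} and \cite[\S2.2]{C2}.
Quasi-Polish spaces are $T_0$, second-countable, Baire and standard Borel, and are closed under countable products and fiber products.
A subspace of one is quasi-Polish iff it is $\bPi^0_2$.
An increasing sequence of quasi-Polish topologies generates a quasi-Polish topology.
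A quasi-Polish space is Polish iff it is regular.

Besides Lusin separation and the Lusin--Suslin theorem, we need the following.

\begin{theorem}\label{thm:classical}
Let $X,Y$ be standard Borel spaces.
\begin{enumerate}[label=(\alph*)]
\item \textup{(Novikov \cite[28.5]{K})}
If an analytic set is covered by coanalytic sets $C_n$, $n\in\N$, then it is covered by Borel sets $B_n\subseteq C_n$.
\item \textup{(Kunugui--Novikov; see \cite[\S2.4]{C2})}
Let $f:X\to Y$ and $A,S_0,S_1,\dotsc\subseteq X$ be Borel.
If $A$ agrees on each fiber of $f$ with a union of some of the $S_n$, then $A=\bigcup_n(S_n\cap f^{-1}(B_n))$ for Borel sets $B_n\subseteq Y$.
\item \textup{(Saint Raymond, in the form of \cite[\S2.4]{C2})}
If $Z$ is quasi-Polish and $A\subseteq Y\times Z$ is Borel with $\bPi^0_2$ sections $A_y$, then the complement of $A$ is $\bigcup_n(O_n\setminus O_n')$ for some $O_n,O_n'\in\cB(Y)\otimes\cO(Z)$.
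\item \textup{(Harrington--Kechris--Louveau \cite{HKL})}
A Borel equivalence relation either is Borel reducible to equality on $2^\N$, or admits a continuous embedding of $E_0$ (for any given Polish topology generating the Borel structure).
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:smooth}
If countably many invariant sets in $\cM$ separate the classes of a Borel equivalence relation, then it is Borel reducible to equality on $2^\N$.
\end{lemma}
\begin{proof}
Otherwise, pull these sets back along an embedding of $E_0$.
The preimages are $E_0$-invariant and have the Baire property, so each is meager or comeager.
Since $E_0$-classes are meager, countably many such sets cannot separate them.
\end{proof}

\subsection{Separation by Borel open sets}

Call a topology on a standard Borel space $X$ \defn{analytically first-countable} if there are analytic sets $N_n\subseteq X^2$ such that for each $x$, the sections $N_n(x)$ are open and form a neighborhood basis at $x$.
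Open sets need not be Borel.
We write $C^\circ$ for the interior of $C$.

\begin{lemma}\label{lem:sep}
Let $X$ carry an analytically first-countable topology.
\begin{enumerate}[label=(\alph*)]
\item If $C$ is coanalytic, so is $C^\circ$, and every analytic $A\subseteq C^\circ$ lies in a Borel open subset of $C$.
\item Let $f:Y\to X$ and $U_n\subseteq Y$ be Borel, and $C_n\subseteq X$ coanalytic.
If $A\subseteq\bigcup_n(U_n\cap f^{-1}(C_n^\circ))$ is analytic, then $A\subseteq\bigcup_n(U_n\cap f^{-1}(B_n))$ for some Borel open $B_n\subseteq C_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $C^\circ$ is the union of the coanalytic sets $\{x\mid N_n(x)\subseteq C\}$.
By Novikov's theorem, these have Borel subsets $D_n$ covering $A$.
Then $A':=\bigcup_n\bigcup_{x\in D_n}N_n(x)$ is analytic and open, and $A\subseteq\bigcup_nD_n\subseteq A'\subseteq C^\circ$.
Repeat with $A'$ in place of $A$, and so on.
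The union of the resulting sequence is both Borel and open.

(b) Cover $A$ by Borel sets $D_n\subseteq U_n\cap f^{-1}(C_n^\circ)$, and apply (a) to each $f(D_n)$.
\end{proof}

\subsection{The Gandy--Harrington topology}\label{sec:gh}

Here and in Section~\ref{sec:fibtop}, spaces are taken to be Borel subsets of powers of $\N^\N$, and lightface classes are relativized to a real in which the spaces are $\Delta^1_1$.
The \defn{Gandy--Harrington topology} of such a space is generated by its $\Sigma^1_1$ subsets.
The symbol $\subseteq^*$ always means inclusion modulo a meager set in this topology.
The following facts are standard; see \cite{HKL,HMS}.
\begin{itemize}
\item The topology is Baire. Hence if $S$ is $\Sigma^1_1$, $C$ is $\Pi^1_1$ and $S\subseteq^*C$, then $S\subseteq C$.
\item Sets in $\cM$ have the Baire property, as this property is preserved by the Suslin operation.
\item $\Pi^1_1$ is closed under existential quantification over $\Delta^1_1$ sets.
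\item (Reflection) If a property of $\Sigma^1_1$ sets is $\Pi^1_1$ in their indices, then every $\Sigma^1_1$ set with the property has a $\Delta^1_1$ superset with the property.
\end{itemize}
A $\Delta^1_1$ map $f$ is continuous and open, so preimages of meager sets are meager.
It follows that
\begin{equation}\label{eq:gh}
S\subseteq^*f^{-1}(M)\iff f(S)\subseteq^*M\qquad\text{for $S\in\Sigma^1_1$ and $M\in\cM$.}
\end{equation}
Indeed, if the right side fails, then $M$ is meager in some nonempty $\Sigma^1_1$ set $D\subseteq f(S)$, and $f^{-1}(M)$ is meager in the nonempty open set $S\cap f^{-1}(D)$.

The next lemma is a variant of an argument familiar from the theory of Borel colorings \cite[\S6]{KST}.

\begin{lemma}\label{lem:color}
Let $Y$ be standard Borel and $\Gamma_n\subseteq Y^d$ be analytic, for $n\in\N$.
Call $D\subseteq Y$ \defn{independent} if $D^d\cap\Gamma_n=\emptyset$ for some $n$.
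If $Y$ is covered by countably many independent sets in $\cM$, then it is covered by countably many independent Borel sets.
\end{lemma}
\begin{proof}
We may assume that the sequence $(\Gamma_n)$ is $\Sigma^1_1$.
The set $Y'$ of points in no independent $\Delta^1_1$ set is $\Sigma^1_1$.
If it is nonempty, there are a nonempty $\Sigma^1_1$ set $A\subseteq Y'$ and an independent $D\in\cM$ with $A\subseteq^*D$.
Then $A^d\subseteq^*D^d\subseteq Y^d\setminus\Gamma_n$ for some $n$, so $A$ is independent.
By reflection it has an independent $\Delta^1_1$ superset, a contradiction.
\end{proof}

\subsection{Generalities on groupoids and their actions}

A groupoid $G$ is identified with its set of morphisms.
It has source and target maps $\sigma,\tau:G\to G_0$, identities $1_y$, and a product $\mu(g,h)=gh$ defined on $G\fp G=\{(g,h)\mid\sigma(g)=\tau(h)\}$.
It is \defn{standard Borel} if $G,G_0$ are standard Borel spaces and the operations are Borel.

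In a \defn{$G$-space} $p:X\to G_0$, a morphism $g:y\to z$ maps the fiber $X_y:=p^{-1}(y)$ to $X_z$.
It is standard Borel if $X$ is, and $p$ and the action $\alpha$ are Borel.
Products of sets, such as $UV$ or $UA$, consist of all the products that are defined.
The \defn{trivial action} on $G_0$ is $g\cdot\sigma(g)=\tau(g)$.
The \defn{action groupoid} $G\ltimes X$ has objects $X$ and morphisms $(g,x):x\to gx$ for $(g,x)\in G\fp X$.
A \defn{full subgroupoid} contains all morphisms between its objects.

\begin{definition}
A \defn{Borel-topological groupoid} is a standard Borel groupoid with a second-countable topology, consisting of Borel sets, that makes multiplication and inversion continuous.
We topologize $G_0$ via $y\mapsto1_y$, so that $\sigma,\tau$ are continuous, and we fix a countable basis for $G$.
If the topology is (quasi-)Polish, then $G$ is a \defn{(quasi-)Polish groupoid}.
\end{definition}

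\begin{definition}[cf.\ \cite{C3}]\label{def:fibgpd}
A \defn{Borel fiberwise quasi-Polish groupoid} is a standard Borel groupoid with a quasi-Polish topology on each fiber $\sigma^{-1}(y)$, such that right translations are homeomorphisms between fibers, and some countable $\cU\subseteq\cB(G)$ restricts to a basis on every fiber.
We may assume that $\cU$ contains $G$ and is closed under finite intersections.
\end{definition}

Every quasi-Polish groupoid is of this kind.
We do not assume that $\sigma(U)$ is Borel for $U\in\cU$.

\begin{lemma}\label{lem:meas}
Let $G$ be a Borel fiberwise quasi-Polish groupoid, and let $f:Y\to G_0$ and $B\subseteq G\fp Y$ be Borel.
Then $\exists^*B:=\{y\mid\exists^*g\in\sigma^{-1}(f(y))\ ((g,y)\in B)\}$ belongs to $\cM(Y)$.
\end{lemma}
\begin{proof}
Write $\exists^*_UB:=\exists^*(B\cap(U\fp Y))$, and consider the Borel sets $B$ with $\exists^*_UB\in\cM$ for all $U\in\cU$.
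They include $V\fp A$ for $V\in\cU$ and Borel $A$, since $\sigma(U\cap V)$ is analytic.
They are closed under countable unions, and under complements because
\[
\exists^*_U(\neg B)=\bigcup_{V\in\cU}\bigl(f^{-1}(\sigma(U\cap V))\setminus\exists^*_{U\cap V}B\bigr).
\]
Countably many of the sets $V\fp A$ separate points, so they generate $\cB(G\fp Y)$.
\end{proof}

Now let $G$ be Borel-topological and $X$ a standard Borel $G$-space.
We call $X$ a \defn{standard Borel $G$-bundle of quasi-Polish spaces} if its fibers carry quasi-Polish topologies, morphisms act by homeomorphisms, and countably many Borel sets restrict to a basis on every fiber.
To treat bundles and plain $G$-spaces together, give the fibers of the latter the discrete topology.

\begin{definition}
A set $A\subseteq X$ is \defn{jointly open} if $\{(g,x)\in\sigma^{-1}(y)\times X_y\mid gx\in A\}$ is open for each $y\in G_0$.
For discrete fibers this means orbitwise open.
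We write $\BO_G(X)$ for the Borel orbitwise open sets.
\end{definition}

If $U\subseteq G$ and $N\subseteq X_y$ are open, then $UN$ is jointly open: its preimage in $\sigma^{-1}(z)\times X_z$ is $\bigcup_{k:y\to z}(Uk^{-1}\times kN)$.
Such sets with $1_y\in U$ and $x\in N$ form a neighborhood basis at $x$.
Taking $U$ basic, and $N$ basic or equal to $\{x\}$, we see that the jointly open sets form an analytically first-countable topology.
Interiors in $G$-spaces refer to this topology.

\begin{lemma}\label{lem:cts}
Any countably many Borel jointly open sets lie in a second-countable topology, consisting of Borel jointly open sets, that makes $p$ and $\alpha$ continuous.
\end{lemma}
\begin{proof}
Let $A$ be Borel and jointly open.
For basic $U\subseteq G$, the set $C_U:=\{x\mid Ux\subseteq A\}$ is coanalytic.
If $gx\in A$, then $WN\subseteq A$ for an open $W\ni g$ and an open neighborhood $N$ of $x$ in its fiber.
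Choose basic $U\ni g$ and $V\ni1_{p(x)}$ with $UV\subseteq W$.
Then $VN\subseteq C_U$, so $x\in C_U^\circ$.
Hence $\alpha^{-1}(A)=\bigcup_U(U\fp C_U^\circ)$.
By Lemma~\ref{lem:sep}(b), $\alpha^{-1}(A)=\bigcup_U(U\fp B_U)$ with each $B_U$ Borel and jointly open.
Start with the given sets and the $p$-preimages of a basis of $G_0$, and close under $A\mapsto B_U$.
\end{proof}

\section{Quasi-Polish groupoid actions}\label{sec:main}

\subsection{An open groupoid of transitive relations}

Let $\prec$ be a transitive relation on a set $S$.
For $F,F'\subseteq S$, write $F\prec F'$ if $a\prec b$ for all $a\in F$ and $b\in F'$.
Call $D\subseteq S$ \defn{dense} if for all finite, possibly empty, $F\prec F'$, there is $d\in D$ with $F\prec\{d\}\prec F'$.
Put $S_i:=\N\times\{i\}$.

\begin{definition}
Let $\HH_0$ be the set of transitive relations on $\N$ in which $\N$ is dense.
Let $\HH$ be the set of transitive relations on $S_0\cup S_1$ in which both $S_0$ and $S_1$ are dense.
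Topologize both as subspaces of powers of $\Si$, so that containing a given pair is an open condition.

The source and target of $h\in\HH$ are its restrictions to $S_0$ and $S_1$.
Its other two blocks are
\[
h^+:=\{(m,n)\mid(m,0)\mathrel h(n,1)\},\qquad h^-:=\{(m,n)\mid(m,1)\mathrel h(n,0)\}.
\]
The identity $1_y$ has all four blocks equal to $y$, and inversion exchanges $S_0$ and $S_1$.
If $\sigma(k)=\tau(h)$, then $kh$ has source $\sigma(h)$, target $\tau(k)$, and blocks $(kh)^+=h^+;k^+$ and $(kh)^-=k^-;h^-$.
Here $;$ denotes composition of relations from left to right.
\end{definition}

\begin{proposition}\label{prop:H}
$\HH$ is an open quasi-Polish groupoid.
\end{proposition}
\begin{proof}
Transitivity and density are $\bPi^0_2$ conditions, and the operations are continuous.

We check that $kh\in\HH$.
Place $h$ on $S_0\cup S_1$ and $k$ on $S_1\cup S_2$, and let $\prec$ be the transitive closure of their union.
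Since $h,k$ agree on $S_1$, the relation $\prec$ restricts to $h$, to $k$, and on $S_0\cup S_2$ to $kh$.
Let $F\prec F'$ be finite.
For $a\in F$ and $c\in F'$, pick $b_{ac}\in S_1$ with $a\prec b_{ac}\prec c$.
Working in $h$ or in $k$, pick for each $a$ some $b_a\in S_1$ with $a\prec b_a\prec b_{ac}$ for all $c$.
Then pick for each $c$ some $b^c\in S_1$ with $b_a\prec b^c\prec c$ for all $a$.
Both $S_0$ and $S_2$ contain an element lying between $\{b_a\}_a$ and $\{b^c\}_c$, so both are dense.
Associativity is that of relational composition.
The identity and inverse laws, such as $h^+;\tau(h)=h^+$ and $h^+;h^-=\sigma(h)$, follow from transitivity and density.

For openness, let $h\in\HH$, written as $\prec$.
A basic neighborhood of $h$ is $N=\{h'\mid h'\supseteq h\cap A^2\}$, with $A\subseteq S_0\cup S_1$ finite.
Given $b\in A\cap S_1$, choose $d\in S_0$ with
\[
\{a\in A\mid a\prec b\}\prec\{d\}\prec\{a\in A\mid b\prec a\}.
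\]
Sending $b$ to $d$ and fixing the rest of $A$ preserves $\prec$; note that $b\prec b$ implies $d\prec b\prec d$.
Iterating gives a $\prec$-preserving map $\phi:A\to S_0$ that fixes $A\cap S_0$.
Identify $S_0$ with $\N$, and extend $\phi$ to $S_0\cup S_1$ so that it fixes $S_0$ and maps $S_1$ onto $\N$.
For $y\in\HH_0$, the pullback $s(y):=(\phi\times\phi)^{-1}(y)$ lies in $\HH$ and has source $y$.
The map $s$ is continuous and $s(\sigma(h))\in N$.
So $\sigma(N)$ contains the neighborhood $s^{-1}(N)$ of $\sigma(h)$.
\end{proof}

\subsection{A faithful functor}

Let $G$ be a Borel-topological groupoid.
Let $\cT\subseteq\BO_G(G_0)$ be a topology given by Lemma~\ref{lem:cts} for the trivial action, and let $G_\cT$ be $G$ with the sets in $\sigma^{-1}(\cT)$ adjoined to its topology.
Continuity of the action says that the sets in $\tau^{-1}(\cT)$ are open in $G_\cT$.
So $G_\cT$ is again Borel-topological, with object space $(G_0,\cT)$.
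We call it an \defn{object refinement} of $G$.
It has the same topology on each $\sigma$-fiber, hence the same orbitwise open sets.
The join of an increasing sequence of object refinements is again one.

A product of open sets need not be open, but we have the following substitute.

\begin{lemma}\label{lem:prod}
Let $W_1,W_2\subseteq G$ be open and $C\supseteq W_1W_2$ be coanalytic.
Then there is a set $W=\bigcup_U(U\cap\sigma^{-1}(B_U))$, with $U$ ranging over the basis and $B_U\in\BO_G(G_0)$, such that $W_1W_2\subseteq W\subseteq C$.
\end{lemma}
\begin{proof}
The sets $C_U:=\{y\mid U\cap\sigma^{-1}(y)\subseteq C\}$ are coanalytic.
Let $g=g_1g_2$ with $g_i\in W_i$, and put $y:=\sigma(g)$.
For composable $u,v$ with $\sigma(v)=y$, we have
\[
u=(uvg_2^{-1})(g_2v^{-1}).
\]
The two factors depend continuously on $(u,v)$ and equal $g_1,g_2$ at $(g,1_y)$.
So there are basic $U\ni g$ and $V\ni1_y$ such that every $u\in U$ with source in $V\cdot y$ belongs to $W_1W_2$.
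Thus $y\in C_U^\circ$.
This shows $W_1W_2\subseteq\bigcup_U(U\cap\sigma^{-1}(C_U^\circ))$, and Lemma~\ref{lem:sep}(b) applies.
\end{proof}

\begin{proposition}\label{prop:functor}
Every Borel-topological groupoid $G$ has an object refinement $G_\cT$ and a continuous functor $c:G_\cT\to\HH$ such that the topology of $G_\cT$ is induced by $(c,\sigma):G\to\HH\times(G_0,\cT)$.
In particular, $c$ is Borel, and is a topological embedding on each $\sigma$-fiber that is $T_0$.
\end{proposition}
\begin{proof}
We build increasing sequences of object refinements $G^k$ and countable lattices $\cL_k\subseteq\cB(G)$.
Let $G^0:=G$, and let $\cL_0$ contain $\emptyset$, $G$ and the basis of $G$.
At stage $k$, for all basic open $W_1,W_2\subseteq G^k$ and $L,L'\in\cL_k$ with $W_1W_2L\subseteq L'$, we arrange that
\begin{enumerate}[label=(\arabic*)]
\item some open $W\subseteq G^{k+1}$ satisfies $W_1W_2\subseteq W$ and $WL\subseteq L'$;
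\item some $M\in\cL_{k+1}$ satisfies $W_2L\subseteq M$ and $W_1M\subseteq L'$.
\end{enumerate}
For (1), apply Lemma~\ref{lem:prod} to the coanalytic set $\{g\mid gL\subseteq L'\}$, and then Lemma~\ref{lem:cts}.
For (2), find a Borel set between the analytic set $W_2L$ and the coanalytic set $\{g\mid W_1g\subseteq L'\}$.

Let $G_\cT$ be the join of the $G^k$, and let $\cL=\bigcup_k\cL_k=\{L_0,L_1,\dotsc\}$.
For $L,L'\in\cL$, put
\[
L\prec_gL'\iff WL\subseteq L'\text{ for some open $W\subseteq G_\cT$ containing $g$}.
\]
This is an open condition on $g$.
For composable $g,h$,
\begin{equation}\label{eq:matrix}
L\prec_{gh}L'\iff\exists M\in\cL\ (L\prec_hM\prec_gL').
\end{equation}
Here $\Leftarrow$ follows from (1), and $\Rightarrow$ from continuity of multiplication and (2).
Also, $\prec_g$ is preserved by shrinking the left side and enlarging the right, by finite unions on the left, and by finite intersections on the right.

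For $g\in G$, let $g_{00}:=1_{\sigma(g)}$, $g_{10}:=g$, $g_{01}:=g^{-1}$ and $g_{11}:=1_{\tau(g)}$.
Define $c(g)$ to relate $(m,a)$ to $(n,b)$ iff $L_m\prec_{g_{ba}}L_n$.
This is transitive by \eqref{eq:matrix}.
To see that $S_e$ is dense for $e=0,1$, suppose that finitely many $(m_s,a_s)$ are each related to finitely many $(n_t,b_t)$.
By \eqref{eq:matrix}, choose $M_{st}\in\cL$ with
\[
L_{m_s}\prec_{g_{ea_s}}M_{st}\prec_{g_{b_te}}L_{n_t}.
\]
Then $\bigcup_s\bigcap_tM_{st}$ can replace all the $M_{st}$ at once.
So $c(g)\in\HH$.
The map $c$ is continuous, and it is a functor by \eqref{eq:matrix}.

Finally, let $g$ belong to a basic open set $L'$ of $G$.
Choose basic $W\ni g$ and $L\ni1_{\sigma(g)}$ in $G$ with $WL\subseteq L'$.
The set $\{g'\mid L\prec_{g'}L'\text{ and }1_{\sigma(g')}\in L\}$ contains $g$, is contained in $L'$, and is open in the topology induced by $(c,\sigma)$.
\end{proof}

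\subsection{Induced actions}

We state the next result in the generality needed for Section~\ref{sec:fib}.

\begin{proposition}\label{prop:induce}
Let $G$ be a Borel fiberwise quasi-Polish groupoid.
Let $c:G\to\HH$ be a Borel functor that is injective on each $\sigma$-fiber, and a topological embedding on a comeager subset of it.
Then for every standard Borel $G$-space $p:X\to G_0$, there are a standard Borel $\HH$-space $q:Z\to\HH_0$ and a Borel injection $j:X\to Z$ such that $q\circ j=c\circ p$ and
\begin{equation}\label{eq:full}
h\cdot j(x)=j(x')\iff\exists g\in G\ (c(g)=h\text{ and }gx=x').
\end{equation}
\end{proposition}
\begin{proof}
Let $P:=\{(h,x)\in\HH\times X\mid\sigma(h)=c(p(x))\}$.
Let $E$ be the equivalence relation on $P$ in which the class of $(h,x)$ is $\{(hc(g)^{-1},gx)\mid g\in\sigma^{-1}(p(x))\}$.
The witness $g$ is unique, so $E$ is Borel by Lusin--Suslin.

\emph{Step 1: $E$ is Borel reducible to equality.}
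Let $\mathcal A\subseteq\cB(X)$ be countable, contain $X$, and separate points.
For $A\in\mathcal A$ and basic open $N\subseteq\HH$, put
\[
I_{N,A}:=\{(h,x)\in P\mid\exists^*g\in\sigma^{-1}(p(x))\ (hc(g)^{-1}\in N\text{ and }gx\in A)\}.
\]
These sets are in $\cM$ by Lemma~\ref{lem:meas}.
They are $E$-invariant because right translations are homeomorphisms.
By Lemma~\ref{lem:smooth}, it suffices to show that they separate classes.

Given $(h,x)$, the map $g\mapsto hc(g)^{-1}$ takes some dense $G_\delta$ subset of $\sigma^{-1}(p(x))$ homeomorphically onto a set $D\subseteq\HH$.
This $D$ is nonempty and quasi-Polish, hence $\bPi^0_2$, hence comeager in its closure $F$.
Define the Borel map $f:D\to X$ by $f(hc(g)^{-1}):=gx$.
Its graph lies in the class of $(h,x)$, and $(h,x)\in I_{N,A}$ iff $N\cap f^{-1}(A)$ is nonmeager in $F$.

Suppose that $(h',x')$ belongs to the same sets $I_{N,A}$, and has the data $D',F',f'$.
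Taking $A=X$ gives $F=F'$.
By the Baire property, $f^{-1}(A)$ and $f'^{-1}(A)$ differ by a meager subset of $F$ for each $A\in\mathcal A$.
So $f$ and $f'$ agree at some point of $D\cap D'$, and the two classes coincide.

\emph{Step 2: enlarging the quotient to a standard Borel $\HH$-space.}
Let $\phi:P\to2^\N$ be a Borel reduction of $E$ to equality.
Put $\pi(h,x):=(\tau(h),\phi(h,x))\in\HH_0\times2^\N$, and let $q$ be the projection to $\HH_0$.
The fibers of $\pi$ are the $E$-classes.
So $k\cdot\pi(h,x):=\pi(kh,x)$ defines an action, with analytic graph, on the analytic set $\pi(P)$.
By Lusin separation in each coordinate of $2^\N$, it extends to a Borel map $(k,z)\mapsto k\cdot z$, defined for all $z\in\HH_0\times2^\N$ with $q(z)=\sigma(k)$, such that $q(k\cdot z)=\tau(k)$.

Let $C$ be the set of $z$ such that $1_{q(z)}\cdot z=z$ and $k\cdot(h\cdot z)=(kh)\cdot z$ whenever defined.
Then $C$ is coanalytic, contains $\pi(P)$, and satisfies $\HH\cdot C\subseteq C$.
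Choose Borel sets $Z_n\subseteq C$ with $\pi(P)\subseteq Z_0$ and $\HH\cdot Z_n\subseteq Z_{n+1}$.
Their union $Z$ is a standard Borel $\HH$-space.

Put $j(x):=\pi(1_{c(p(x))},x)$.
Then $h\cdot j(x)=j(x')$ iff $(h,x)\mathrel E(1_{c(p(x'))},x')$, which is \eqref{eq:full}.
If $c(g)$ is an identity then so is $g$, and hence $j$ is injective.
\end{proof}

\subsection{Topological realization}

Let $q:Z\to\HH_0$ be a standard Borel $\HH$-space.
Since $\HH$ is open, for open $U\subseteq\HH$ and Borel $A\subseteq Z$, the Vaught transform
\[
U*A:=\{z\mid\exists^*h\in\tau^{-1}(q(z))\ (h\in U\text{ and }h^{-1}z\in A)\}
\]
is Borel and orbitwise open \cite[\S4.2]{C2}.
Say that a property holds for \defn{sufficiently fine} realizations of $Z$ if it holds for all realizations containing some fixed countable subset of $\BO_\HH(Z)$.
By Theorem~\ref{thm:chen}, countably many such properties can be achieved together.

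\begin{lemma}\label{lem:pi02}
Let $Y$ be quasi-Polish and $B\subseteq Z\times Y$ be Borel.
Suppose that each orbit of $Z$ contains a point $z$ for which
\[
B^z:=\{(h,s)\in\sigma^{-1}(q(z))\times Y\mid(hz,s)\in B\}
\]
is quasi-Polish.
Then $B$ is $\bPi^0_2$ in $Z\times Y$ for sufficiently fine realizations of $Z$.
\end{lemma}
\begin{proof}
By right translation, every $B^z$ is quasi-Polish, hence $\bPi^0_2$ in $\HH\times Y$.
By Theorem~\ref{thm:classical}(c),
\[
\{(z,h,s)\mid(h,s)\notin B^z\}=\bigcup_n(O_n\setminus O_n'),\qquad O_n,O_n'\in\cB(Z)\otimes\cO(\HH)\otimes\cO(Y).
\]
For $O\subseteq Z\times\HH\times Y$ and basic open $W\subseteq\HH$, put
\[
O^W:=\{(z,s)\mid\exists^*h\in\tau^{-1}(q(z))\ (h\in W\text{ and }(h^{-1}z,h,s)\in O)\}.
\]
For every $h\in\tau^{-1}(q(z))$, we have $(z,s)\in B$ iff $(h,s)\in B^{h^{-1}z}$.
So by Baire category in that fiber,
\[
(Z\times Y)\setminus B=\bigcup_{n,W}\bigl(O_n^W\setminus(O_n')^W\bigr).
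\]
The operation $O\mapsto O^W$ preserves countable unions, and $(A\times U\times N)^W=((U\cap W)*A)\times N$.
So $O_n^W$ and $(O_n')^W$ are open for sufficiently fine realizations.
\end{proof}

The following implies Theorem~\ref{thm:intro-main}, in which (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate.

\begin{theorem}[cf.\ {\cite[\S4.3]{C2}, \cite[4.1.1]{L}}]\label{thm:realiz}
Let $G$ be a quasi-Polish groupoid and $X$ a standard Borel $G$-space.
Let countably many sets in $\BO_G(X)$ be given.
\begin{enumerate}[label=(\alph*)]
\item They are open in some realization of $X$.
It can be chosen so that $G\ltimes X$ is topologically isomorphic to a full subgroupoid of an open quasi-Polish groupoid.
\item If $G_0$ is Polish, then they are open in some Polish realization.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Take $\cT,c$ from Proposition~\ref{prop:functor} and $Z,j$ from Proposition~\ref{prop:induce}.

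By \eqref{eq:full}, the set $\{h\mid h\cdot j(x)\in j(X)\}$ equals $c(\sigma^{-1}(p(x)))$, which is quasi-Polish.
For a point whose orbit misses $j(X)$, the corresponding set is empty.
By Lemma~\ref{lem:pi02} with $Y$ a point, the Borel set $j(X)$ is $\bPi^0_2$ for sufficiently fine realizations of $Z$.

Next, let $A\in\BO_G(X)$ and $x\in A$.
Since $c$ embeds $\sigma^{-1}(p(x))$, there is an open $N\ni1_{q(j(x))}$ such that every $g\in\sigma^{-1}(p(x))$ with $c(g)\in N$ satisfies $gx\in A$.
By \eqref{eq:full}, $N\cdot j(x)$ misses $j(X\setminus A)$.
Thus $j(A)\subseteq(Z\setminus j(X\setminus A))^\circ$.
Lemma~\ref{lem:sep}(a) now gives $A'\in\BO_\HH(Z)$ with $A=j^{-1}(A')$.

Apply this to the given sets, and to the $p$-preimages of a countable basis of $\cT$.
For sufficiently fine realizations of $Z$, the topology $j^{-1}(\cO(Z))$ is then quasi-Polish, generates $\cB(X)$, contains the given sets, and makes $p:X\to(G_0,\cT)$ continuous.
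In particular, the projection $G\fp X\to G_\cT$ is continuous.
Hence $j(gx)=c(g)\cdot j(x)$ is continuous in $(g,x)$, and we have a realization.

By Proposition~\ref{prop:functor} and \eqref{eq:full}, the map $(g,x)\mapsto(c(g),j(x))$ is a topological isomorphism from $G\ltimes X$ to the full subgroupoid of $\HH\ltimes Z$ on $j(X)$.
The groupoid $\HH\ltimes Z$ is open because $\HH$ is.

(b) Take any realization, and let $x\in A\in\cO(X)$.
There are an open $U\ni1_{p(x)}$ and a basic open $B\ni x$ with $UB\subseteq A$.
Since $G_0$ is regular, we may shrink $B$ so that $p(B)$ lies in a closed set $F$ with $1_y\in U$ for all $y\in F$.
Every $x'\notin A$ then has an orbitwise open neighborhood missing $B$: take $U^{-1}x'$ if $p(x')\in F$, and $X\setminus p^{-1}(F)$ otherwise.
By Lemma~\ref{lem:sep}(a), some set in $\BO_G(X)$ contains $X\setminus A$ and misses $B$.

There are countably many such pairs of basic sets $A,B$.
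So by (a) there is a finer realization in which each old open set $A$ is a union of open sets whose closures lie in $A$.
Iterate this, starting from a realization given by (a).
The join of the resulting sequence is a regular realization, hence Polish.
\end{proof}

\subsection{Open relations and bundles of structures}

Fix a quasi-Polish groupoid $G$.
In both results below, a Pettis-type argument produces a cover by sets in $\cM$, and Lemma~\ref{lem:color} replaces it by a Borel cover.

A \defn{Pettis triple} consists of basic open sets $(W,W',V)$ with $W'V^{-1}\cup W'V^{-1}V\subseteq W$.
Its \defn{domain} is the analytic set $\{y\in\sigma(W')\mid1_y\in V\}$.
By continuity, for basic $W$, each $y\in\sigma(W)$ is in the domain of a Pettis triple beginning with $W$.

\begin{lemma}\label{lem:pettis}
Let $y_1,\dotsc,y_n$ be in the domain of $(W,W',V)$.
Let $v_k:y_k\to z$ belong to $V$, and let $M_k$ be comeager in $W\cap\sigma^{-1}(y_k)$.
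Then some $g\in W\cap\sigma^{-1}(z)$ satisfies $gv_k\in M_k$ for all $k$.
\end{lemma}
\begin{proof}
The set $W'v_1^{-1}$ is a nonempty open subset of $W\cap\sigma^{-1}(z)$.
Right translation by $v_k$ takes it homeomorphically to an open subset of $W\cap\sigma^{-1}(y_k)$.
So comeagerly many of its elements work.
\end{proof}

\begin{theorem}[characterization of ``potentially open'' relations]\label{thm:rel}
Let $X_1,\dotsc,X_n$ be standard Borel $G$-spaces, not necessarily distinct, with $n\ge1$.
A Borel set $R\subseteq X_1\fp\dotsb\fp X_n$ is open for some realizations iff its preimage under the diagonal action lies in $\cO(G)\fo\cB(X_1)\fo\dotsb\fo\cB(X_n)$.
Countably many such relations between countably many $G$-spaces can be made open together, using Polish realizations if $G_0$ is Polish.
\end{theorem}
\begin{proof}
Necessity is clear.
Conversely, let the preimage be $\bigcup_i(U_i\fp A_{i1}\fp\dotsb\fp A_{in})$.
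By Theorem~\ref{thm:realiz}, it suffices to write $R$ as a countable union of rectangles with Borel orbitwise open sides.
Write $p(r)$ for the object under $r=(r_1,\dotsc,r_n)$, and $\pi_k$ for the projections.

For each $i$ and each Pettis triple $(W,W',V)$ with $W\subseteq U_i^{-1}$, let $D$ be the set of $r\in R$ such that $p(r)$ is in the domain of the triple and
\[
\forall^*g\in W\cap\sigma^{-1}(p(r))\ \forall k\ (gr_k\in A_{ik}).
\]
These sets are in $\cM$ by Lemma~\ref{lem:meas}.
They cover $R$ by Baire category, since $(g^{-1},gr)$ lies in the preimage of $R$ for every $g\in\sigma^{-1}(p(r))$.
Each of them satisfies
\begin{equation}\label{eq:rel}
1_{p(r)}\in V\text{ for all $r\in D$},\qquad V\pi_1(D)\fp\dotsb\fp V\pi_n(D)\subseteq R.
\end{equation}
Indeed, let $r^1,\dotsc,r^n\in D$, and let $v_k:p(r^k)\to z$ be in $V$.
Lemma~\ref{lem:pettis} gives $g\in U_i^{-1}$ with $gv_kr^k_k\in A_{ik}$ for all $k$.
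Applying $g^{-1}$ shows that $(v_kr^k_k)_k\in R$.

For fixed $V$, condition \eqref{eq:rel} says that $D^n$ avoids a certain analytic subset of $R^n$.
By Lemma~\ref{lem:color}, $R$ is a countable union of Borel sets $D$, each satisfying \eqref{eq:rel} for some $V$.
For such $D$, the sets $V\pi_k(D)\supseteq\pi_k(D)$ are analytic and orbitwise open.
When all sides of a rectangle but one are fixed and analytic, the largest remaining side that keeps it inside $R$ is coanalytic.
So Lemma~\ref{lem:sep}(a) lets us enlarge the sides, one at a time, to Borel orbitwise open sets.
\end{proof}

\begin{theorem}[topological realization of bundles of structures]\label{thm:bundle}
Every standard Borel $G$-bundle of quasi-Polish spaces has a realization inducing the given topology on each fiber.
Given countably many such bundles, and countably many invariant Borel fiberwise open relations of positive arities between them, the realizations can be chosen to make all the relations open.
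\end{theorem}
\begin{proof}
Let $X$ be such a bundle, with Borel sets $N_0,N_1,\dotsc$ restricting to a basis on each fiber.

\emph{Step 1: countably many Borel jointly open sets restrict to a basis on each fiber.}
By Kunugui--Novikov, $\alpha^{-1}(N_l)=\bigcup_i(B_{li}\fp N_i)$ for Borel sets $B_{li}\subseteq G$.
Fix $l$.
For $i,m\in\N$ and a Pettis triple $(W,W',V)$, put $B:=B_{li}^{-1}\cap B_{im}$, so that $B^{-1}BN_m\subseteq N_l$.
Let $D$ be the set of $x\in N_l\cap N_m$ such that $p(x)$ is in the domain of the triple and $B$ is comeager in $W\cap\sigma^{-1}(p(x))$.
These sets are in $\cM$.
They cover $N_l$ by Baire category: for $x\in N_l$ and any $g\in\sigma^{-1}(p(x))$, there is $i$ with $g^{-1}\in B_{li}$ and $gx\in N_i$, and then $m$ with $g\in B_{im}$ and $x\in N_m$.
Each of them satisfies
\begin{equation}\label{eq:bundle}
\begin{gathered}
D\subseteq N_m,\qquad1_y\in V\text{ for all $y\in p(D)$},\\
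vN_m\subseteq N_l\text{ for all $v\in V$ with $\sigma(v),\tau(v)\in p(D)$}.
\end{gathered}
\end{equation}
Indeed, Lemma~\ref{lem:pettis} for $v$ and $1_{\tau(v)}$ gives $g$ with $gv,g\in B$, so that $v\in B^{-1}B$.

For fixed $m,V$, condition \eqref{eq:bundle} says that $D^2$ avoids an analytic set.
By Lemma~\ref{lem:color}, $N_l$ is a countable union of Borel sets $D$, each satisfying it for some $m,V$.
For such $D$, put $D':=p^{-1}(p(D))$.
The set $V(N_m\cap D')$ is analytic and jointly open, contains $D$, and lies in the coanalytic set $N_l\cup(X\setminus D')$.
Lemma~\ref{lem:sep}(a) gives a Borel jointly open $A$ between these two sets.
Then $x\in A\cap X_{p(x)}\subseteq N_l$ for every $x\in D$.
Since jointly open sets are fiberwise open, this completes the step.

\emph{Step 2: making the topology quasi-Polish.}
By Step 1 and Lemma~\ref{lem:cts}, give $X$ a second-countable topology of Borel sets that induces the fiber topologies and makes $p,\alpha$ continuous.
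It is $T_0$, so there is an embedding $e:X\to\Si^\N$.
Let $c$ and $j:G_0\to Z$ be as in the proof of Theorem~\ref{thm:realiz} for the trivial action, and consider the Borel set
\[
Q:=\{(j(p(x)),e(x))\mid x\in X\}\subseteq Z\times\Si^\N.
\]
By \eqref{eq:full} and continuity of $\alpha$, the map $(g,x)\mapsto(c(g),e(gx))$ is a homeomorphism from $\sigma^{-1}(y)\times X_y$ onto the set $Q^{j(y)}$ of Lemma~\ref{lem:pi02}.
If the orbit of $z$ misses $j(G_0)$, then $Q^z$ is empty.
So for sufficiently fine realizations of $Z$, the set $Q$ is $\bPi^0_2$, and $j$ induces a realization $G_0'$ of $G_0$.
Then $G_0'\fp X\cong Q$ is the required realization.

\emph{Step 3: relations.}
Realize each bundle in this way, and let $R$ be one of the relations, in a fiber product $p:Y\to G_0$.
For basic open $O\subseteq Y$, the set $C_O:=\{y\mid O\cap Y_y\subseteq R\}$ is coanalytic.
Let $r\in R$ and $y:=p(r)$.
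There is a basic $O'\ni r$ with $y\in C_{O'}$, and there are basic $O\ni r$ and $V\ni1_y$ with $V^{-1}O\subseteq O'$.
By invariance of $R$, we have $V\cdot y\subseteq C_O$.
So Lemma~\ref{lem:sep}(b) gives $R=\bigcup_O(O\cap p^{-1}(B_O))$ with $B_O\in\BO_G(G_0)$.
Take a realization $G_0''$ of $G_0$ containing these sets for all the relations, and replace each bundle $X$ by $G_0''\fp X$.
\end{proof}

\subsection{Unboundedness in the Borel hierarchy}\label{sec:rank}

Let $L$ be the Polish space of linear orders on $\N$, with the logic action of $S_\infty$.
We use two classical facts.
\begin{itemize}
\item (Vaught \cite{V}) For each $\xi<\omega_1$ there is $\eta<\omega_1$ such that for every $B\in\bSigma^0_\xi(L)$ and basic open $U\subseteq S_\infty$, the set $B^{\triangle U}:=\{y\mid\exists^*k\in U\ (ky\in B)\}$ is defined by an $\cL_{\omega_1\omega}$-formula of quantifier rank at most $\eta$.
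The formula has finitely many parameters from $\N$, and none if $U=S_\infty$.
\item (Karp \cite{Ka}) For each $\gamma<\omega_1$, the ordinals $\omega^\gamma\cdot m$, for $1\le m<\omega$, are pairwise $\gamma$-back-and-forth equivalent.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Take $\eta$ as above, and let $\overline\N:=\N\cup\{\infty\}$ be the one-point compactification.
Choose $y_{r,n}\in L$, for $r\in\Q$ and $n\in\overline\N$, with pairwise distinct order types of the form $\omega^{\eta+\omega}\cdot m$.
By Karp's theorem we may choose the copies so that, for finite $n$, the tuple $(0,\dotsc,n-1)$ satisfies the same formulas of rank at most $\eta$ in $y_{r,n}$ as in $y_{r,\infty}$.
In particular, $y_{r,n}\to y_{r,\infty}$.

Let $Y:=\Q\times\overline\N\times S_\infty$, with $\Q$ discrete.
Define $f_0:Y\to L$ and $f_1:Y\to\R\times L$ by
\[
f_0(r,n,k):=ky_{r,n},\qquad f_1(r,n,k):=(r+2^{-n},ky_{r,n}),
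\]
where $2^{-\infty}=0$.
Both maps are continuous, and they are injective because well-orders are rigid.
Form the topological sums $G_0:=L\sqcup(\R\times L)$ and $G:=G_0\sqcup Y\sqcup Y^{-1}$.
Here $t\in Y$ is a morphism $f_0(t)\to f_1(t)$, and $Y^{-1}$ is a copy of $Y$ consisting of the inverses.
This is a Polish groupoid with trivial isotropy and orbits of size at most $2$.
The set $A:=L\sqcup(\Q\times L)$ is invariant and $F_\sigma$.

Suppose that $\cT\subseteq\bSigma^0_\xi(G_0)$ is a realization containing $A$.
It refines the original topology.
Call $B\in\bSigma^0_\xi(L)$ \emph{large} if $y_{r,n}\in B^{\triangle S_\infty}$; this does not depend on $r,n$.
Let $O$ be the union of all $\cT$-open $N\subseteq\Q\times L$ that have no large section $N_r$.
By second-countability, $O$ has no large section.
So $F:=(\Q\times L)\setminus O$ is nonempty.
It is locally closed in $\cT$, hence Baire, and it is covered by the closed sets $\{r\}\times L$.
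So there are $r\in\Q$ and a $\cT$-open $N\subseteq\Q\times L$ with $\emptyset\ne N\cap F\subseteq\{r\}\times L$.
Then $N_r$ is large, and no other section of $N$ is.

By continuity of the action, $f_1^{-1}(N)=\bigcup_i(O_i\cap f_0^{-1}(B_i))$ for countably many basic open $O_i\subseteq Y$ and $\cT$-open $B_i\subseteq L$.
As $N_r$ is large, one of these terms is nonmeager in $\{(r,\infty)\}\times S_\infty$.
For this $i$, there is a basic open $U\subseteq S_\infty$ such that $y_{r,\infty}\in B_i^{\triangle U}$ and $\{(r,n)\}\times U\subseteq O_i$ for all sufficiently large $n$.
By the choice of the $y_{r,n}$, also $y_{r,n}\in B_i^{\triangle U}$ for all sufficiently large $n$.
For such finite $n$, the section $N_{r+2^{-n}}$ is large, a contradiction.
\end{proof}

\section{Fiberwise quasi-Polish groupoids}\label{sec:fib}

\subsection{A second-countable groupoid topology}\label{sec:fibtop}

Let $G$ be a Borel fiberwise quasi-Polish groupoid, with fiberwise basis $\cU$.
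To apply Proposition~\ref{prop:functor}, we need a global topology on $G$, which need not be complete.
We look for it inside
\[
\cR:=\{C\in\cB(G)\mid\mu^{-1}(C)\in\cB(G)\fo\cB(G)\}.
\]
For a Polish group, $\cR$ is the group topology; this is the form of Pettis's theorem emphasized in \cite{C3}.
In general, $\cR$ is closed under countable unions, finite intersections and inversion.
It contains $\cU$ by Kunugui--Novikov, since $\{a\mid ab\in U\}$ is open in $\sigma^{-1}(\tau(b))$ for each $b\in G$ and $U\in\cU$.

A \defn{convolution} is a set of the form
\[
A*B:=\{g\mid\exists^*m\in\sigma^{-1}(\sigma(g))\ (gm^{-1}\in A\text{ and }m\in B)\}\subseteq AB,
\]
with $A,B\in\cB(G)$.
Convolutions belong to $\cM$ by Lemma~\ref{lem:meas}.

\begin{lemma}\label{lem:conv}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\mu^{-1}(g)$ is covered by countably many Borel rectangles $A_i\fp B_i$, then $g\in\bigcup_i(A_i*B_i)$.
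In particular, each set in $\cR$ is a countable union of convolutions.
\item The $\mu$-preimage of a convolution is a countable union of rectangles $W\fp M$, with $W$ a convolution and $M\in\cM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the Baire category theorem in $\sigma^{-1}(\sigma(g))$.
For (b), substituting $m=nb$ shows that $ab\in A*B$ iff nonmeagerly many $n\in\sigma^{-1}(\sigma(a))$ satisfy $an^{-1}\in A$ and $nb\in B$.
By the Baire property,
\[
\mu^{-1}(A*B)=\bigcup_{U\in\cU}\bigl((A*U)\fp\{b\mid\forall^*n\in U\cap\sigma^{-1}(\tau(b))\ (nb\in B)\}\bigr).
\]
The second factors are in $\cM$ by Lemma~\ref{lem:meas}.
\end{proof}

We now replace convolutions by Borel sets.
Use the conventions of Section~\ref{sec:gh}, with any parameter making $G$ and its operations $\Delta^1_1$.
For a $\Pi^1_1$ set $C\subseteq G$, put
\begin{align*}
r(C)&:=\bigcup\{A\fp B\mid A,B\in\Delta^1_1,\ AB\subseteq C\},\\
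C^\bullet&:=\bigcup\{D\in\Delta^1_1\mid\mu^{-1}(D)\subseteq r(C)\}\subseteq C.
\end{align*}
These sets are $\Pi^1_1$, uniformly in an index for $C$.
They are also Borel, being countable unions of Borel sets.

\begin{lemma}\label{lem:bullet}
Let $C\subseteq G$ be $\Pi^1_1$.
\begin{enumerate}[label=(\alph*)]
\item Let $W\subseteq^*C$ be a countable union of convolutions.
Then every $\Sigma^1_1$ set $D\subseteq^*W$ is contained in $C^\bullet$.
In particular, $W\subseteq^*C^\bullet$.
\item $C^\bullet\in\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By reflection, it suffices to show that the $\Sigma^1_1$ set $\mu^{-1}(D)\setminus r(C)$ is empty.
Suppose not.
Since $\mu^{-1}(D)\subseteq^*\mu^{-1}(W)$, Lemma~\ref{lem:conv}(b) gives a nonempty $\Sigma^1_1$ subset $S$ of this set and $M_1,M_2\in\cM$ with $S\subseteq^*M_1\fp M_2\subseteq\mu^{-1}(W)$.
By \eqref{eq:gh}, $\pi_i(S)\subseteq^*M_i$, and so
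\[
\pi_1(S)\fp\pi_2(S)\subseteq^*M_1\fp M_2\subseteq^*\mu^{-1}(C).
\]
The left side is $\Sigma^1_1$ and the right side is $\Pi^1_1$, so $\pi_1(S)\pi_2(S)\subseteq C$.
Reflecting each side in turn gives $S\subseteq r(C)$, a contradiction.
The last assertion follows because $W$ has the Baire property.

(b) Let $W$ be the union of the sets $A*B$ with $A,B\in\Delta^1_1$ and $AB\subseteq C$.
Then $C^\bullet\subseteq W\subseteq C$ by Lemma~\ref{lem:conv}(a), so $W\subseteq^*C^\bullet$ by (a).
Applying (a) with $C^\bullet$ in place of $C$, every $\Delta^1_1$ subset of $C^\bullet$ lies in $C^{\bullet\bullet}$.
Hence $C^\bullet=C^{\bullet\bullet}$, and $\mu^{-1}(C^\bullet)=r(C^\bullet)$.
\end{proof}

\begin{proposition}\label{prop:fibtop}
For every $C\in\cR$, we have $\mu^{-1}(C)\in\cR\fo\cR$.
Consequently, $G$ is a Borel-topological groupoid in some topology containing $\cU$.
\end{proposition}
\begin{proof}
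We first show that $\mu^{-1}(C)\in\cR\fo\cB(G)$.
Choose the parameter so that $C$ is $\Delta^1_1$.
For a $\Sigma^1_1$ set $B$, the set $C/B:=\{a\mid aB\subseteq C\}$ is $\Pi^1_1$.
By Lemma~\ref{lem:bullet}(b), it suffices to show that the $\Sigma^1_1$ set
\[
\mu^{-1}(C)\setminus\bigcup_{B\in\Delta^1_1}\bigl((C/B)^\bullet\fp B\bigr)
\]
is empty.
If not, then by Lemma~\ref{lem:conv} it has a nonempty $\Sigma^1_1$ subset $S\subseteq^*W\fp M\subseteq\mu^{-1}(C)$, with $W$ a convolution and $M\in\cM$.
Put $B:=\pi_2(S)$, so that $B\subseteq^*M$ and $\pi_1(S)\subseteq^*W$.
Every $\Sigma^1_1$ set $D\subseteq^*W$ satisfies $D\fp B\subseteq^*\mu^{-1}(C)$, and hence $D\subseteq C/B$.
So $W\subseteq^*C/B$.
By Lemma~\ref{lem:bullet}(a), $\pi_1(S)\subseteq(C/B)^\bullet$.
This is a $\Pi^1_1$ condition on an index for $B$, so it also holds for some $\Delta^1_1$ set $B'\supseteq B$.
Then $S\subseteq(C/B')^\bullet\fp B'$, a contradiction.

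Using this twice, write $\mu^{-1}(C)=\bigcup_i(A_i\fp B_i)$ and $\mu^{-1}(A_i)=\bigcup_k(A_{ik}\fp B_{ik})$, with $A_i,A_{ik}\in\cR$ and $B_i,B_{ik}$ Borel.
Then $A_{ik}B_{ik}B_i\subseteq C$.
If $ab\in C$, then each factorization $b=b'b''$ satisfies $a\in A_{ik}$, $b'\in B_{ik}$ and $b''\in B_i$ for some $i,k$.
So by Lemma~\ref{lem:conv}(a),
\[
\mu^{-1}(C)=\bigcup_{i,k}\bigl(A_{ik}\fp(B_{ik}*B_i)\bigr).
\]
Change the parameter so that the sequence $(A_{ik})$ is $\Delta^1_1$ too, and put $C_{ik}:=\{b\mid A_{ik}b\subseteq C\}$.
By Lemma~\ref{lem:bullet}, $B_{ik}*B_i\subseteq^*C_{ik}^\bullet\in\cR$.
So the $\Sigma^1_1$ set $\mu^{-1}(C)\setminus\bigcup_{i,k}(A_{ik}\fp C_{ik}^\bullet)$ is meager, hence empty.
This proves the first assertion.

For the second, enlarge $\cU$ to a countable family $\cU'\subseteq\cR$, closed under inversion, such that $\mu^{-1}(C)\in\cU'\fo\cU'$ for all $C\in\cU'$.
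The topology generated by $\cU'$ works.
\end{proof}

\subsection{Representation}\label{sec:rep}

We use the following result of Chen \cite[\S1.3]{C3}, which builds on \cite{C1}: every open quasi-Polish groupoid admits a Borel equivalence, in particular a full and faithful Borel functor, to the action groupoid of a Polish group action.
By \cite[5.2.1]{BK}, that action may be taken to be a continuous action on a Polish space.

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear.

(iii)$\Rightarrow$(iv).
Give $G$ the topology of Proposition~\ref{prop:fibtop}, and take $c:G\to\HH$ from Proposition~\ref{prop:functor}.
On each $\sigma$-fiber, the new topology refines the given one, so it is $T_0$ and $c$ is an embedding for it.
It is generated by countably many Borel sets, so it agrees with the given topology on a comeager subset of the fiber.
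Thus Proposition~\ref{prop:induce} applies, with the given fiber topologies, to the trivial action.
By \eqref{eq:full}, $g\mapsto(c(g),j(\sigma(g)))$ is a full and faithful Borel functor $G\to\HH\ltimes Z$.
By Theorem~\ref{thm:chen}, the target can be made into an open quasi-Polish groupoid.

Composing with Chen's equivalence gives a full and faithful Borel functor $F:G\to K\ltimes Y$, where the Polish group $K$ acts continuously on the Polish space $Y$.
Choose a Borel injection $\theta:G_0\to\R$, and let $K\times\R$ act on $Y\times\R$, by translation in the second coordinate.
Modify $F$ by appending $\theta(y)$ to the image of each object $y$, and $\theta(\tau(g))-\theta(\sigma(g))$ to the group element assigned to each morphism $g$.
The new functor is full, faithful and injective on objects.
By Lusin--Suslin, it is a Borel isomorphism onto the full subgroupoid on a Borel set.

(iv)$\Rightarrow$(i).
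Let $K$ act continuously on $Y$, and let $B\subseteq Y$ be Borel.
Give $B$ a Polish topology refining its subspace topology.
The full subgroupoid on $B$ is identified with the closed set $\{(y',k,y)\in B\times K\times B\mid y'=ky\}$, which is a Polish groupoid.
\end{proof}

\end{document}
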